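\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\alb}{\operatorname{alb}}

\title{Which surfaces have a nef diagonal?}
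\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lehmann and Ottem asked whether nefness of the diagonal restricts the topology of a smooth
projective variety, beyond making its Euler characteristic non-negative. We prove that a complex
surface with nef diagonal has Euler characteristic at most $39$. The surfaces of general type with
nef diagonal therefore lie in finitely many families, and we list all the others. We also give an
example of general type with $p_g=1$, and restrictions in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

The diagonal $\Delta=\Delta_X$ of a smooth complex projective variety $X$ of dimension $n$ is
\textit{nef} if $\Delta\cdot Z\ge0$ for every $n$-dimensional subvariety $Z\subset X\times X$. In
other words, every effective self-correspondence of $X$ has non-negative Lefschetz number. Taking
$Z=\Delta$ shows that the topological Euler characteristic $e(X)$ is then non-negative. Lehmann and
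Ottem \cite{LO} asked the following.

\begin{Question}\label{q:main}
Does a nef diagonal impose topological restrictions on $X$ other than $e(X)\ge0$?
\end{Question}

For curves there are none, since the diagonal is nef exactly in genus $0$ and $1$. For surfaces, it
is shown in \cite{LO} that the diagonal is nef and big only for $\PP^2$ and the fake projective
planes, and that it is never nef for a K3 surface. The closest earlier numerical obstruction also
comes from \cite{LO}: if $\Delta$ is nef and $X\to\PP^n$ is finite of degree $d$, then
\begin{equation}\label{eq:LO}
e(X)\le(n+1)d.
\end{equation}
Suzuki and Watanabe \cite{SW} went on to study complete intersections and del Pezzo varieties. As
$d$ depends on $X$, the inequality \eqref{eq:LO} does not by itself bound the topology. Our main
result gives an absolute bound in dimension two.

\begin{Theorem}\label{thm:surfaces}
Let $S$ be a smooth projective surface.
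\begin{enumerate}
\item[(A)] If $S$ is of general type and $\Delta_S$ is nef, then $K_S$ is ample, $q(S)=0$ and
\begin{equation}\label{eq:main}
e(S)\le 16+\frac{32}{3}\sqrt{\frac{K_S^2}{e(S)}}+2\,\frac{K_S^2}{e(S)}.
\end{equation}
In particular $e(S)\le39$, $K_S^2\le117$ and $p_g(S)\le12$.
\item[(B)] If $S$ is not of general type, then $\Delta_S$ is nef if and only if $S$ is one of the
following:
\begin{enumerate}
\item[(i)] $\PP^2$ or $\PP^1\times\PP^1$;
\item[(ii)] $\PP(V)$, for a semistable bundle $V$ of rank two on an elliptic curve;
\item[(iii)] an abelian or a bielliptic surface;
\item[(iv)] a minimal surface with $\kappa(S)=1$ and $e(S)=0$ whose elliptic fibration has a base
of genus at most $1$.
\end{enumerate}
\end{enumerate}
\end{Theorem}

Minimal surfaces of general type with bounded $K^2$ form a bounded family
\cite[Chapter VII]{BHPV}, so Question~\ref{q:main} has the following answer for surfaces.

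\begin{Corollary}
A smooth projective surface with nef diagonal satisfies
\[
0\le e\le39,\qquad b_1\le4,\qquad b_2\le37.
\]
Those with $e\ne0$ belong to finitely many deformation types, and those with $e=0$ are the surfaces
{\rm(ii)--(iv)} above.
\end{Corollary}

\begin{Remark}
The main new statement is (A). Part (B) overlaps with the analysis of surfaces in \cite{LO}, in
particular for $\kappa\le0$, and we prove it in full because the same method covers it. We do not
decide which members of the finitely many families left by (A) have nef diagonal, and we do not
expect $39$ to be optimal. However, the conclusion cannot be strengthened to $p_g=0$; see
Example~\ref{ex:ball}.
\end{Remark}

Here is the reason for the bound. Suppose that $K_S$ is ample and that two divisors in
$|mK_S\boxtimes mK_S|$ have no common component and multiplicity $tm$ along $\Delta$. Their
intersection contains $t^2m^2\Delta$. Intersecting the residual cycle with $\Delta$ gives
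$t^2e(S)\le4K_S^2$, so $t^2\le12$ by the Bogomolov--Miyaoka--Yau inequality. On the other hand, the
dimension of this linear system is quadratic in $K_S^2$, whereas the number of conditions imposed by
a given multiplicity along $\Delta$ is only linear in $K_S^2$. The difficulty is that the very
singular members may all share components. We deal with this by a telescoping argument, which loses
nothing in the constant.

A cruder form of the argument applies in every dimension.

\begin{Theorem}\label{thm:higher}
Let $X$ be a smooth projective variety of dimension $n\ge1$ with nef diagonal.
\begin{enumerate}
\item[(A)] If $q(X)>0$, then $e(X)=0$.
\item[(B)] If $X$ is of general type, then $K_X$ is ample and
\[
e(X)\le C_n\,(K_X^n)^{1-\frac1{2n}}
\]
for a constant $C_n$ depending only on $n$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:symmetric}
In each dimension, the compact quotients of bounded symmetric domains by torsion-free lattices which
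have nef diagonal belong to finitely many deformation types.
\end{Corollary}

Passing to a cycle residual to the diagonal is also the source of \eqref{eq:LO}. Filtering sections
by their order of vanishing is standard in the study of Seshadri constants; see \cite{EKL,Nak}.
Theorem~\ref{thm:higher}(A) uses the difference map to the Albanese variety, whose role in
contracting the diagonal is studied in \cite[\S5.3]{LO} and \cite{CG}.

\textbf{Notation:} The ground field is $\CC$. We write $\delta\colon X\to X\times X$ for the
diagonal embedding. If $H$ is a divisor on $X$, then $H_1,H_2$ are its pullbacks under the two
projections. For an effective divisor $D$ on $X\times X$, its multiplicity at the generic point of
$\Delta$ is $\mult_\Delta D$, and $\delta^*D$ is the class of $\delta^*\OO(D)$.

\section{Surfaces with nef diagonal}\label{sec:examples}

Homogeneous varieties have nef diagonal, by Kleiman's transversality theorem. Most of our other
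examples are obtained from them as follows.

\begin{Lemma}\label{lem:betti}
Let $\varphi\colon X\to Y$ be a surjective morphism of smooth projective varieties with the same
dimension and the same Betti numbers. If $\Delta_Y$ is nef, then so is $\Delta_X$.
\end{Lemma}
\begin{proof}
Put $d=\deg\varphi$ and $\psi=\varphi\times\varphi$. On rational cohomology $\psi_*$ is surjective,
hence bijective. It sends both $d[\Delta_X]$ and $\psi^*[\Delta_Y]$ to $d^2[\Delta_Y]$, so these two
classes agree. Now apply the projection formula.
\end{proof}

\subsection{Kodaira dimension at most one}

\begin{Proposition}\label{prop:examples}
The surfaces {\rm(i)--(iv)} of Theorem~\ref{thm:surfaces} have nef diagonal.
\end{Proposition}
\begin{proof}
The surfaces in (i) and abelian surfaces are homogeneous.

Let $\pi\colon S=\PP(V)\to E$ be as in (ii). The class $\xi=c_1(\OO_S(1))-\frac12\pi^*c_1(V)$ is nef
because $V$ is semistable \cite[Proposition 6.4.11]{Laz}. The diagonal is a divisor of class
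$\xi_1+\xi_2$ in $S\times_ES$, so
\[
[\Delta_S]=(\pi\times\pi)^*[\Delta_E]\cdot(\xi_1+\xi_2).
\]
This is a product of nef divisor classes, hence nef.

Finally let $S$ be bielliptic or as in (iv), with elliptic fibration $S\to B$. Then $\chi(\OO_S)=0$
and $1\le q(S)\le g(B)+1\le2$. If $q(S)=1$, then $p_g(S)=0$, and by \cite[Theorem VI.13]{Bea} we
have $S=(C\times C')/G$ for curves $C,C'$ with $C/G$ elliptic and $C'/G$ rational. So $S$ surjects
onto the product of an elliptic curve and $\PP^1$.

If $q(S)=2$, the Albanese map does not contract the elliptic fibres, since $g(B)<2$. Its image is
therefore not a curve, as that curve would have genus $2$. So $S$ surjects onto $\Alb(S)$. In both
cases the target is homogeneous and has the same $b_1$ and $e$ as $S$, and Lemma~\ref{lem:betti}
applies.
\end{proof}

\subsection{General type}

Fake projective planes have nef diagonal \cite{LO}. The next criterion allows a holomorphic
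$2$-form.

\begin{Proposition}\label{prop:pg1}
Let $S$ be a smooth projective surface with $q=0$, $p_g=1$ and $h^{1,1}=2$ which has no irreducible
curve of negative self-intersection. Then $\Delta_S$ is nef.
\end{Proposition}
\begin{proof}
Choose a holomorphic $2$-form $\omega$ with $\int_S\omega\wedge\bar\omega=1$. Let
$\alpha,\beta\in H^{1,1}(S,\RR)$ span the two boundary rays of the positive cone, with
$\alpha\cdot\beta=1$. Let $T$ be a resolution of a surface $Z\subset S\times S$, and let
$f,g\colon T\to S$ be the projections. The K\"unneth decomposition of $[\Delta]$ gives
\[
\Delta\cdot Z=\int_T(f^*\omega+g^*\omega)\wedge\overline{(f^*\omega+g^*\omega)}
+f^*\alpha\cdot g^*\beta+f^*\beta\cdot g^*\alpha .
\]
The integral is non-negative. By hypothesis every effective curve on $S$ lies in the closed positive
cone, so $f^*\alpha\cdot A=\alpha\cdot f_*A\ge0$ for $A$ ample on $T$. As $(f^*\alpha)^2=0$, the
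class $f^*\alpha$ lies in the closed positive cone of $T$. The same holds for the other three
pullbacks, so the last two terms are non-negative by the Hodge index theorem.
\end{proof}

\begin{Example}\label{ex:ball}
Prasad and Yeung \cite[\S5]{PY} construct a fake projective plane from a $\QQ$-form $G$ of
$\mathrm{SU}(2,1)$ attached to a cubic division algebra over $\QQ(\sqrt{-7})$. Here $G(\QQ_2)$ is
the norm one group of a cubic division algebra over $\QQ_2$. The fundamental group is a torsion-free
congruence subgroup $\Lambda^+\subset G(\QQ)$ whose closure in $G(\QQ_2)$ is the first congruence
subgroup. The quotient of the latter by the second congruence subgroup is $(\ZZ/2)^3$, so
$\Lambda^+$ has a congruence subgroup of index $2$.

The corresponding ball quotient $S$ has $K_S^2=18$ and $e(S)=6$. By Blasius and Rogawski \cite{BR},
congruence quotients of the $2$-ball which arise from cubic division algebras have $q=0$ and Picard
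number one. Thus $p_g(S)=1$ and $h^{1,1}(S)=2$, and $\Delta_S$ is nef by
Proposition~\ref{prop:pg1}. This example is not used below.
\end{Example}

\section{Proofs of the theorems}\label{sec:proofs}

We begin with the inequality on which all the bounds rest.

\begin{Lemma}\label{lem:residual}
Let $X$ be a smooth projective variety of dimension $n$ with nef diagonal.
\begin{enumerate}
\item If $D^{(1)},\dots,D^{(n)}$ are effective divisors on $X\times X$ whose intersection has
dimension at most $n$, then
\[
\delta^*D^{(1)}\cdots\delta^*D^{(n)}\ge e(X)\prod_{i=1}^n\mult_\Delta D^{(i)}.
\]
\item If $D$ is an effective divisor on $X\times X$ and $A$ is very ample on $X$, then
\[
\delta^*D\cdot(2A)^{n-1}\ge e(X)\mult_\Delta D\ge0.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
In (1) the divisors meet properly, so their product is a cycle $k\Delta+Z$ with $Z$ effective and
not containing $\Delta$. The integer $k$ is the colength, in the regular local ring
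$\OO_{X\times X,\Delta}$, of the ideal generated by their equations. It is at least the product of
the multiplicities \cite[Theorem 14.9]{Mat}. Intersect with $\Delta$, and use $\Delta^2=e(X)\ge0$
and $\Delta\cdot Z\ge0$.

For (2), the members of $|A_1+A_2|$ which contain $\Delta$ have no base point outside $\Delta$. So
$n-1$ general ones meet $D$ in dimension at most $n$, and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:higher}]
(A) The difference map
\[
\lambda\colon X\times X\to\Alb(X),\qquad (x,y)\mapsto\alb(x)-\alb(y),
\]
is non-constant and sends $\Delta$ to $0$. Choose an effective divisor on $\Alb(X)$ which passes
through $0$ and does not contain the image of $\lambda$, and let $D$ be its pullback. Then
$\delta^*D=0$ and $\mult_\Delta D>0$, so $e(X)=0$ by Lemma~\ref{lem:residual}(2).

(B) For an effective divisor $E$ and a curve $C$ on $X$ we have
$E\cdot C=\Delta\cdot(E\times C)\ge0$. So effective divisors are nef, and the big divisor $K=K_X$ is
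ample by Kodaira's lemma. By \cite{Dem}, $A=aK$ is very ample for some $a$ depending only on $n$.

Put $b=2(n-1)a+1$. The bundle $T_X(bK)=\bigwedge^{n-1}(\Omega^1_X(2A))$ is globally generated, and
$n$ general sections give an injection $\Omega^1_X\hookrightarrow\OO_X(bK)^{\oplus n}$. Fix $t>0$.
Vanishing to order at least $tm$ along $\Delta$ imposes at most
\[
\sum_{0\le k<tm}h^0\big(\Sym^k\Omega^1_X\otimes\OO_X(2mK)\big)
\le\frac{t^n(2+bt)^nK^n}{(n!)^2}\,m^{2n}+O(m^{2n-1})
\]
conditions on sections of $m(K_1+K_2)$. The space of these sections has dimension
$(K^n)^2m^{2n}/(n!)^2+O(m^{2n-1})$.

Take $t=(K^n)^{1/(2n)}/(b+2)$. Since $K^n\ge1$, we have $t^n(2+bt)^n<K^n$. Hence for large $m$ there
is a divisor $D\in|m(K_1+K_2)|$ with $\mult_\Delta D\ge tm$. Lemma~\ref{lem:residual}(2) gives
$t\,e(X)\le2^na^{n-1}K^n$, which is the claim with $C_n=2^na^{n-1}(b+2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
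There are finitely many bounded symmetric domains of dimension $n$. By Hirzebruch proportionality,
$|e(X)|/K_X^n$ is a positive constant depending only on the domain. As $e(X)\ge0$,
Theorem~\ref{thm:higher}(B) bounds $K_X^n$. Canonically polarised manifolds of given dimension and
bounded volume form a bounded family.
\end{proof}

We now turn to surfaces. The first bound will dispose of elliptic fibrations.

\begin{Proposition}\label{prop:fibration}
Let $S$ be a smooth projective surface with nef diagonal, and let $S\to\PP^1$ be a fibration with
connected fibres of genus $g$. Then $e(S)\le4+4\sqrt g$.
\end{Proposition}
\begin{proof}
Let $F$ be a fibre and $H$ an ample divisor, and put $d=H\cdot F$. The fibre product
$N=S\times_{\PP^1}S$ is a divisor of class $F_1+F_2$ in $S\times S$. Its fibres over $\PP^1$ have
dimension two, so each of its components dominates $\PP^1$. Its generic fibre is $C\times C$, where
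$C$ is the generic fibre of $S\to\PP^1$. Hence $N$ is integral.

Choose positive integers $m,k$ with $md/k>1+\sqrt g$. On $C\times C$, the divisor
$G=m(H_1+H_2)-k\Delta_C$ satisfies
\[
G^2=2\big((md-k)^2-gk^2\big)>0,\qquad G\cdot(H_1+H_2)=2d(md-k)>0.
\]
By Riemann--Roch, after replacing $(m,k)$ by a multiple, $m(H_1+H_2)$ has a non-zero section on
$C\times C$ vanishing to order at least $k$ along $\Delta_C$. Clearing denominators, we obtain a
section of $m(H_1+H_2)+jF_1$ on $N$, for some $j$. Its cycle of zeros is $k\Delta_S+Z$ with $Z$
effective. Intersecting with $\Delta_S$ gives
\[
k\,e(S)\le2F\cdot(2mH+jF)=4md.
\]
Now let $md/k$ tend to $1+\sqrt g$.
\end{proof}

For the main bound we need a better estimate for symmetric differentials than the one used above.
Suppose that
\begin{equation}\label{eq:KE}
H\text{ is ample on }S\quad\text{and}\quad K_S\equiv\varepsilon H\ \text{ with }\
\varepsilon\in\{0,1\}.
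\end{equation}
Then the class of $H$ contains a K\"ahler--Einstein metric \cite{Yau}, so $\Omega^1_S$ is slope
semistable with respect to $H$ \cite[Chapter V]{Kob}.

\begin{Lemma}\label{lem:sections}
Assume \eqref{eq:KE}. There is a constant $c=c(S,H)$ with the following property. If $U$ is a line
bundle, $\nu\ge0$ is an integer and $x\ge0$ is a real number with
$(U+\frac\nu2K_S)\cdot H\le xH^2$, then
\[
h^0(\Sym^\nu\Omega^1_S\otimes U)\le(\nu+1)\Big(\frac{H^2}{2}x^2+c(x+1)\Big).
\]
\end{Lemma}
\begin{proof}
By \cite{MR} we can fix a smooth curve $C\in|lH|$ on which $\Omega^1_S$ is semistable. Put
$V=\Sym^\nu\Omega^1_S\otimes U$. As we are in characteristic zero, $V(-iC)|_C$ is semistable, and
its slope is at most $l(x-il)H^2$.

A semistable bundle of rank $r$ and slope $\mu$ on $C$ has no sections if $\mu<0$. If $\mu\ge0$,
twisting down by $\lfloor\mu\rfloor+1$ points shows that $h^0\le r(\mu+1)$. Filtering by the order
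of vanishing along $C$, we find
\[
\frac{h^0(V)}{\nu+1}\le\sum_{0\le i\le x/l}\big(l(x-il)H^2+1\big)
\le\frac{H^2}{2}x^2+lH^2x+\frac xl+1.\qedhere
\]
\end{proof}

\begin{Proposition}\label{prop:count}
Let $S$ be a smooth projective surface with nef diagonal which satisfies \eqref{eq:KE}. Suppose that
$e=e(S)>0$, and put $s=H^2/e$. Then
\[
e\le16+\frac{32}{3}\varepsilon\sqrt s+2\varepsilon^2s.
\]
\end{Proposition}
\begin{proof}
\textit{Step 1: an intersection form.} On $\Pic(S)\oplus\ZZ$ define
\[
(U,\nu)\cdot(U',\nu')=U\cdot U'-e\,\nu\nu'.
\]
To an effective divisor $D$ on $S\times S$ attach $\langle D\rangle=(\delta^*D,\mult_\Delta D)$,
which is additive in $D$. Lemma~\ref{lem:residual}(1) says that
\begin{equation}\label{eq:positive}
\langle D\rangle\cdot\langle D'\rangle\ge0\quad\text{if $D$ and $D'$ have no common component.}
\end{equation}

\textit{Step 2: the filtration.} Let $m$ be large enough that $|mH|$ is base point free. All implied
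constants below depend only on $S$ and $H$. Put
\[
W_k=H^0\big(S\times S,\ \mathcal I_\Delta^k\otimes\OO(mH_1+mH_2)\big),
\]
and let $0=k_0<k_1<\dots<k_r$ be the integers $k$ with $W_k\ne W_{k+1}$. The multiplicity of a
divisor at a point is bounded by its degree in a fixed projective embedding, so $r\le k_r=O(m)$.

Let $N_j$ be the fixed divisor of the linear system $|W_{k_j}|$. Then $0=N_0\le N_1\le\dots\le N_r$.
Define
\[
P_j=(U_j,\nu_j)=(2mH,k_j)-\langle N_j\rangle.
\]
A general member of $|W_{k_j}|$ has multiplicity exactly $k_j$ along $\Delta$. Hence
$P_j=\langle M\rangle$ for a general member $M$ of the moving part, where $M=0$ if
$\dim W_{k_j}=1$. In particular $\nu_j\ge0$. Given an effective divisor $D$, we can choose such an
$M$ with no component in common with $D$. So \eqref{eq:positive} yields
\begin{equation}\label{eq:nef}
P_j\cdot\langle D\rangle\ge0\ \text{ for all effective }D,\qquad\text{and}\qquad P_j^2\ge0.
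\end{equation}
Lemma~\ref{lem:residual}(2), applied to $M$ and to $N_j$ with $A$ a multiple of $H$, also gives
\begin{equation}\label{eq:degree}
0\le U_j\cdot H\le2mH^2.
\end{equation}
Dividing a section in $W_{k_j}$ by the equation of $N_j$ and taking the term of order $\nu_j$ along
$\Delta$ defines an injection
\begin{equation}\label{eq:graded}
W_{k_j}/W_{k_j+1}\hookrightarrow H^0\big(S,\Sym^{\nu_j}\Omega^1_S\otimes U_j\big).
\end{equation}

\textit{Step 3: the numbers $P_j^2$ decrease.} For $1\le j\le r$ we have
\[
P_{j-1}-P_j=\langle N_j-N_{j-1}\rangle+(k_j-k_{j-1})\,(0,-1).
\]
Pair this with $P_{j-1}+P_j$. Since $N_j-N_{j-1}$ is effective and $k_j-k_{j-1}\ge1$, it follows
from \eqref{eq:nef} that
\[
P_{j-1}^2-P_j^2\ge e\,(\nu_{j-1}+\nu_j).
\]
Note that $P_0^2=4m^2H^2$. Define $t_j\ge0$ by $e\,t_j^2=P_0^2-P_j^2$, and put $T=2m\sqrt s$. Using
$P_r^2\ge0$, we get
\begin{equation}\label{eq:telescope}
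0=t_0\le t_1\le\dots\le t_r\le T,\qquad t_j^2-t_{j-1}^2\ge\nu_{j-1}+\nu_j.
\end{equation}
By \eqref{eq:degree} and the Hodge index theorem, $U_j^2\le4m^2H^2=P_0^2$. Thus
$e\nu_j^2=U_j^2-P_j^2\le e\,t_j^2$, that is,
\begin{equation}\label{eq:nu}
\nu_j\le t_j.
\end{equation}

\textit{Step 4: counting sections.} The function
\[
\phi(t)=\frac{H^2}{2}\Big(2m+\frac{\varepsilon t}{2}\Big)^2
\]
is non-decreasing and $O(m^2)$ on $[0,T]$. By \eqref{eq:degree} and \eqref{eq:nu}, we may apply
Lemma~\ref{lem:sections} to the target of \eqref{eq:graded} with $x=2m+\varepsilon t_j/2$. As $r$
and the $\nu_j$ are $O(m)$, summing over $j$ gives
\begin{equation}\label{eq:sum}
\dim W_0\le\sum_{j=0}^r\nu_j\phi(t_j)+O(m^3).
\end{equation}
On the other hand, \eqref{eq:telescope} and $\nu_0=0$ give
\begin{align*}
\int_0^Tt\,\phi(t)\,dt
&\ge\sum_{j=1}^r\frac{\nu_{j-1}+\nu_j}{2}\,\phi(t_{j-1})\\
&=\sum_{j=0}^r\nu_j\phi(t_j)-\frac{\nu_r\phi(t_r)}{2}
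 -\sum_{j=1}^r\frac{\nu_j}{2}\big(\phi(t_j)-\phi(t_{j-1})\big)\\
&\ge\sum_{j=0}^r\nu_j\phi(t_j)-T\phi(T),
\end{align*}
where the last step uses $\nu_j\le T$. Here $T\phi(T)=O(m^3)$, and
\[
\int_0^Tt\,\phi(t)\,dt
=\frac{H^2}{2}\Big(8s+\frac{16}{3}\varepsilon s^{3/2}+\varepsilon^2s^2\Big)m^4.
\]
Finally $\dim W_0=h^0(mH)^2=\frac14(H^2)^2m^4+O(m^3)$. Letting $m\to\infty$ in \eqref{eq:sum}, we
obtain
\[
H^2\le16s+\frac{32}{3}\varepsilon s^{3/2}+2\varepsilon^2s^2.
\]
Dividing by $s$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
The ``if'' part of (B) is Proposition~\ref{prop:examples}, so assume that $\Delta_S$ is nef. Every
curve $C\subset S$ satisfies $C^2=\Delta\cdot(C\times C)\ge0$. In particular $S$ is minimal.

(A) Since $S$ is of general type, $e(S)>0$. By Theorem~\ref{thm:higher}, $q(S)=0$ and $K_S$ is
ample. Proposition~\ref{prop:count} with $H=K_S$ gives \eqref{eq:main}. The
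Bogomolov--Miyaoka--Yau inequality $K_S^2\le3e(S)$ then shows that
\[
e(S)\le22+\frac{32}{\sqrt3}<41.
\]
If $e(S)=40$, Noether's formula $K_S^2+e(S)=12\chi(\OO_S)$ forces $K_S^2\le116$. The right-hand side
of \eqref{eq:main} is then less than $39.97$, a contradiction. Hence $e(S)\le39$, $K_S^2\le117$ and
$1+p_g(S)=\chi(\OO_S)\le13$.

(B) We go through the Enriques--Kodaira classification \cite{Bea,BHPV}. Suppose first that
$q(S)>0$, so that $e(S)=0$ by Theorem~\ref{thm:higher}(A). If $\kappa(S)=-\infty$, then $S=\PP(V)$
over an elliptic curve, and $V$ is semistable because no section has negative self-intersection. If
$\kappa(S)=0$, then $S$ is abelian or bielliptic. If $\kappa(S)=1$, let $f\colon S\to B$ be the
elliptic fibration and $F$ a fibre. The effective divisor $D=(f\times f)^*\Delta_B$ has
$\delta^*D\equiv(2-2g(B))F$, so $g(B)\le1$ by Lemma~\ref{lem:residual}(2).

Now suppose that $q(S)=0$. The only rational surfaces without negative curves are $\PP^2$ and
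$\PP^1\times\PP^1$. A K3 surface has $e=24$, whereas Proposition~\ref{prop:count} with
$\varepsilon=0$ gives $e\le16$. In the remaining cases $S$ is an Enriques surface or $\kappa(S)=1$.
Then $S$ has an elliptic fibration over $\PP^1$ and $e(S)=12\chi(\OO_S)\ge12$, whereas
Proposition~\ref{prop:fibration} gives $e(S)\le8$.
\end{proof}

\end{document}
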